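\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notat*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
\newcommand{\m}{\mathfrak{m}}
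\newcommand{\Spec}{\operatorname{Spec}}

\title{Algebraization for zero-cycles via hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of L\"uders' algebraization theorem for thickened zero-cycles with coefficients in Milnor K-theory. The proof is an induction on the dimension, based on one identity between symbols and the Chinese remainder theorem. It applies to every projective scheme over a noetherian henselian local ring.
\end{abstract}
\maketitle

\section{Introduction}
Fix a henselian discrete valuation ring $A$ with uniformiser $\pi$, and a smooth projective $A$-scheme $X$ of relative dimension $d$. Write $X_n\subset X$ for the subscheme defined by $\pi^n$, and $\cK^M_{q,Z}$ for Kerz's improved Milnor K-sheaf \cite{Ke10} of a scheme $Z$.

If the Gersten conjecture holds on $X$, then $H^d(X,\cK^M_{d,X})$ is the Chow group of one-cycles on $X$. The group $H^d(X_1,\cK^M_{d,X_n})$ plays the role of a Chow group of zero-cycles on $X_n$. For $A$ of mixed characteristic $(0,p)$ with perfect residue field, Kerz, Esnault and Wittenberg conjecture in \cite[Sec.~10]{KEW16} that restriction from the first group to the pro-system formed by the second is an isomorphism modulo $p^r$. The surjectivity is given by the following theorem, which L\"uders states for excellent $A$.

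\begin{theorem}[{\cite[Thm.~1.2]{Lu19}}]\label{thm:lueders}
For all $j\geq 0$ and $n\geq 1$ the map
$$res:H^d(X,\cK^M_{d+j,X})\to H^d(X_1,\cK^M_{d+j,X_n})$$
is surjective. Hence the map from the constant pro-system $H^d(X,\cK^M_{d+j,X})$ to $\text{``}\lim_n\text{''}\,H^d(X_1,\cK^M_{d+j,X_n})$ is an epimorphism of pro-abelian groups.
\end{theorem}

We know of two earlier proofs. The one in \cite{Lu19} adapts the idelic method of Kato and Saito \cite{KaS86}. It is a descending induction along Parshin chains in the coniveau spectral sequence. It needs the Gersten conjecture on the generic fiber, a topology on Milnor K-groups, and the continuity of boundary maps in every codimension, which is proved by a second induction using normalisations. The one in \cite{Lu20} treats $j=0$ for $A=k[[\pi]]$ with $\mathrm{ch}(k)=0$ and for $A=W(k)$ with $k$ perfect and $\mathrm{ch}(k)>2$, assuming the Gersten conjecture. It describes the passage from $X_{n-1}$ to $X_n$ by differential forms, reduces to relative surfaces by a Lefschetz theorem, and then proves a moving lemma on surfaces.

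The proof in this article needs none of these tools. It becomes short once arbitrary singularities are allowed, and so we prove the following more general statement.

\begin{theorem}\label{thm:main}
Let $A$ be a noetherian henselian local ring and $X$ a projective $A$-scheme. Let $Y\subset X$ be a closed subscheme whose underlying set is the special fiber. If $\dim Y\leq d\leq q$, then
$$res:H^d(X,\cK^M_{q,X})\to H^d(Y,\cK^M_{q,Y})$$
is surjective.
\end{theorem}

We show that the target is generated by Gysin images of classes on hypersurface sections of $Y$. A hypersurface section of $Y$ extends to one of $X$, so we can use induction on $d$. For $d=0$ the scheme $X$ is a disjoint union of local schemes and it suffices to lift units. Both the existence of the Gysin maps and the generation statement come from Lemma \ref{lem:symbol}, and all local computations take place in rings of dimension at most one or modulo a single equation.

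For $d=q=1$, Theorem \ref{thm:main} is Grothendieck's surjectivity of $\mathrm{Pic}(X)\to\mathrm{Pic}(Y)$ \cite[21.9.11, 21.9.12]{EGA4}, and his method of lifting divisors is our model. Induction by Gysin maps appears, for smooth hypersurface sections, in \cite[Sec.~2 and 4]{Lu20}. The idea of moving cohomology classes by weak approximation is due to Kato and Saito \cite[Thm.~2.5]{KaS86} and is also central to \cite{Lu19}. Here it is used only once, in codimension one.

\begin{notat*}
Sheaves and cohomology are taken in the Zariski topology. For a closed subset $Z$, we write $\cF|_Z$ for the topological inverse image of $\cF$, and we identify sheaves on $Z$ with their direct images. The dimension of a point is the dimension of its closure, and $Y_{(i)}$ is the set of points of $Y$ of dimension $i$.
\end{notat*}

\section{Symbols}\label{sec:symbols}
\begin{definition}
For a commutative ring $R$, let $K_*(R)$ be the quotient of the tensor algebra of $R^\times$ by the relations $\{a,1-a\}=0$ for $a,1-a\in R^\times$ and $\{a,-a\}=0$ for $a\in R^\times$. For a sheaf of rings $\mathcal A$, let $\cK_q(\mathcal A)$ be the sheaf associated to $U\mapsto K_q(\mathcal A(U))$. Its stalks are the groups $K_q(\mathcal A_y)$.
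\end{definition}

Expanding $\{ab,-ab\}=0$ gives $\{a,b\}=-\{b,a\}$.

We use two facts about the improved Milnor K-groups of a local ring $R$. First, they satisfy the above relations. Indeed, they are defined as subgroups of the naive Milnor K-groups of a local ring $R(t)$ with infinite residue field, where $\{a,-a\}=0$ holds by \cite[Lem.~2.2]{Ke09}. Second, they are generated by symbols \cite[Thm.~13]{Ke10}. Thus for every scheme $Z$ there is a surjection of sheaves
\begin{equation}\label{eq:improved}
\cK_q(\O_Z)\twoheadrightarrow\cK^M_{q,Z},
\end{equation}
natural in $Z$. We will not need $\cK^M_q$ again until the last step of the proof.

\begin{lemma}[{cf. \cite[Lem.~1.3.1]{KaS86}}]\label{lem:kernel}
Let $R$ be a local ring and $I$ a proper ideal. Then $K_q(R)\to K_q(R/I)$ is surjective, and its kernel is generated by the symbols with an entry in $1+I$.
\end{lemma}
\begin{proof}
We have $(R/I)^\times=R^\times/(1+I)$. Every lift of a unit is a unit, so every defining relation of $K_*(R/I)$ lifts to one of $K_*(R)$.
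\end{proof}

\begin{lemma}\label{lem:symbol}
Let $(R,\m)$ be a local ring, $R\to R'$ a ring homomorphism, and $g_1,\dots,g_r\in R$ elements which become units in $R'$. If $u\in R^\times$ is congruent to $1$ modulo $g=g_1\cdots g_r$, then $\{u,g_1,\dots,g_r\}\in K_{r+1}(R')$ lies in the image of $K_{r+1}(R)$.
\end{lemma}
\begin{proof}
We use induction on $r$. The claim is clear if $g$ is a unit, and in particular if $r=0$. So let $g\in\m$ and $u=1-cg$. If $c\in\m$, then
$$u=(1-g)(1-c'g)\quad\text{with}\quad c'=\frac{c-1}{1-g}\in R^\times.$$
By linearity in $u$ we may therefore assume that $c\in R^\times$. Put $e=(-1)^{r-1}c$, so that $1-u=g_1\,e\,(-g_2)\cdots(-g_r)$. A symbol with entries $-g_i$ and $g_i$ vanishes, so in $K_{r+1}(R')$ we get
$$0=\{u,1-u,g_2,\dots,g_r\}=\{u,g_1,g_2,\dots,g_r\}+\{u,e,g_2,\dots,g_r\}.$$
Hence $\{u,g_1,\dots,g_r\}=\{e\}\cdot\{u,g_2,\dots,g_r\}$, and the induction hypothesis applies.
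\end{proof}

\begin{remark}
For $r=1$ this is the familiar computation behind the Dennis--Stein symbols. Identities of the same kind are used to compare different versions of relative Milnor K-theory, see \cite[Sec.~2]{RS18} and \cite[Sec.~3.4]{GK19}.
\end{remark}

\section{A moving lemma}\label{sec:moving}
In this section $A$ is a noetherian local ring and $Y\subset\PP^N_A$ is a closed subscheme supported on the special fiber. We say that a sheaf on $Y$ has \emph{dimension $\leq e$} if its stalks vanish at all points of dimension greater than $e$. We will use that cohomology on $Y$ commutes with filtered colimits and direct sums \cite[III, Prop.~2.9]{Ha77}.

\begin{lemma}\label{lem:top}
Let $\cF$ and $\cG$ be sheaves of dimension $\leq e$ on $Y$.
\begin{enumerate}
\item $H^i(Y,\cF)=0$ for $i>e$.
\item If $\cF\to\cG$ is surjective on the stalks at all points of $Y_{(e)}$, then the map $H^e(Y,\cF)\to H^e(Y,\cG)$ is surjective.
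\end{enumerate}
\end{lemma}
\begin{proof}
The closure of the support of a local section of $\cF$ has dimension $\leq e$. So $\cF$ is a filtered union of sheaves supported on closed subsets of dimension $\leq e$, and (1) follows from Grothendieck's vanishing theorem \cite[III, Thm.~2.7]{Ha77}. For (2), apply (1) to the kernel, which has dimension $\leq e$, and to the cokernel, which has dimension $\leq e-1$.
\end{proof}

For the rest of this section assume that $d=\dim Y\geq1$ and $q\geq 1$. Write $\O_y=\O_{Y,y}$. The set $Y_{(d)}$ is finite, and we define a flasque sheaf of rings $\cR$ of rational functions by
$$\cR(U)=\prod_{\eta\in U\cap Y_{(d)}}\O_\eta .$$
Put $F=\cR(Y)$. The stalk $\cR_y$ is the product of the $\O_\eta$ with $y\in\overline{\{\eta\}}$. In particular $F^\times\to\cR_y^\times$ is surjective.

\begin{definition}
A form $G\in A[T_0,\dots,T_N]$ of positive degree is \emph{admissible} if it vanishes at no point of $Y_{(d)}$. In that case the scheme $Y_G=Y\cap V(G)$ has dimension $\leq d-1$. A \emph{local equation} of $G$ at $y$ is a function $G/T_i^{\deg G}$ with $T_i(y)\neq0$, or its image in $\O_y$. It becomes a unit in $\cR_y$.
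\end{definition}

\begin{lemma}\label{lem:forms}
Every element of $F^\times$ is a quotient $G/H$ of admissible forms of the same degree. Hence $\cR_y^\times$ is generated by the local equations at $y$ of admissible forms.
\end{lemma}
\begin{proof}
By graded prime avoidance there is an admissible form $T$. Write $Y\setminus V(T)=\Spec B$. The points of $Y_{(d)}$ are minimal primes of $B$, and $F$ is the localisation of $B$ at the complement of their union. So a unit of $F$ is a quotient of two elements of $B$ lying in none of these primes. Write them as $G/T^m$ and $H/T^m$ with $m\geq1$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $S\subset Y_{(d-1)}$ be finite. For each $y\in S$ let $g_y\in\m_y$ be an element which becomes a unit in $\cR_y$, and let $W_y\subset\cR_y^\times$ be the image of $1+g_y\O_y$. Then $F^\times\to\bigoplus_{y\in S}\cR_y^\times/W_y$ is surjective.
\end{lemma}
\begin{proof}
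By Lemma \ref{lem:forms} it suffices to reach the families $(c_y)_{y\in S}$ in which $c_y\in\O_y$ becomes a unit in $\cR_y$. The non-maximal primes of $\O_y$ belong to $Y_{(d)}$, so the ideal $c_yg_y\O_y$ contains a power of $\m_y$. Since $Y$ is projective, $S$ lies in an affine open, and we can form the semi-local ring $\O_{Y,S}$. By the Chinese remainder theorem there is an $f\in\O_{Y,S}$ with $f\in c_y(1+g_y\O_y)$ for all $y\in S$. It is a unit at every $\eta\in Y_{(d)}$ which specialises to a point of $S$. Extending it by $1$ at the remaining $\eta$ gives the required element of $F^\times$.
\end{proof}

\begin{definition}
We define two subsheaves $\Kbar\subset\cL$ of $\cK_q(\cR)$.
\begin{enumerate}
\item $\Kbar$ is the image of $\cK_q(\O_Y)$.
\item For $y\in Y_{(d-1)}$ let $L_y\subset K_q(\cR_y)$ be the subgroup generated by the symbols $\{f,u_2,\dots,u_q\}$ with $f\in\cR_y^\times$ and $u_i\in\O_y^\times$. Then $\cL$ consists of the sections whose germ lies in $L_y$ at every $y\in Y_{(d-1)}$ in their domain.
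\end{enumerate}
\end{definition}

At $\eta\in Y_{(d)}$ both sheaves have stalk $K_q(\O_\eta)$. So $\cL/\Kbar$ and the kernel of $\cK_q(\O_Y)\to\Kbar$ have dimension $\leq d-1$. By Lemma \ref{lem:top}(1) it follows that
\begin{equation}\label{eq:bar}
H^d(Y,\cK_q(\O_Y))\xrightarrow{\ \cong\ }H^d(Y,\Kbar).
\end{equation}
The following moving lemma says that every class in this group comes from symbols with at most one entry that is not a unit.

\begin{proposition}\label{prop:moving}
We have $H^d(Y,\cL)=0$. Hence the connecting map
$$\delta:H^{d-1}(Y,\cL/\Kbar)\to H^d(Y,\Kbar)$$
is surjective.
\end{proposition}
\begin{proof}
Let $b=(b_2,\dots,b_q)\in(F^\times)^{q-1}$, and write $b_i=G_i/H_i$ as in Lemma \ref{lem:forms}. Let $S$ be the finite set of points of $Y_{(d-1)}$ at which $\prod G_iH_i$ vanishes. For $y\in S$ let $g_y$ be a local equation of this product, and let $W_y$ be as in Lemma \ref{lem:approx}. Put
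$$\cN_b=\ker\Big[\cR^\times\to\bigoplus_{y\in S}i_{y,*}(\cR_y^\times/W_y)\Big],$$
where $i_y$ is the inclusion of the point $y$. Both sheaves in the bracket are flasque, and the map is surjective on global sections by Lemma \ref{lem:approx}. They therefore form a flasque resolution of $\cN_b$, and $H^i(Y,\cN_b)=0$ for all $i\geq1$.

We claim that $f\mapsto\{f,b_2,\dots,b_q\}$ maps $\cN_b$ into $\cL$. Consider the germ at a point $y\in Y_{(d-1)}$. If $y\notin S$, then the $b_i$ come from $\O_y^\times$, and the germ lies in $L_y$. If $y\in S$, then $f$ comes from some $u\in1+g_y\O_y$. By multilinearity the germ is a sum of symbols $\pm\{u,a_2,\dots,a_q\}$, where $a_i$ is a local equation of $G_i$ or of $H_i$. As $a_2\cdots a_q$ divides $g_y$, these symbols lie in $\Kbar_y\subset L_y$ by Lemma \ref{lem:symbol}. This proves the claim.

At $\eta\in Y_{(d)}$ the stalk of $\cN_b$ is $\O_\eta^\times$. So the resulting map $\bigoplus_b\cN_b\to\cL$ is surjective at $\eta$. By Lemma \ref{lem:top}(2), $H^d(Y,\cL)$ is a quotient of $\bigoplus_bH^d(Y,\cN_b)=0$.
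\end{proof}

\section{Main theorem}\label{sec:main}
Let $A$ be a noetherian henselian local ring. Put $P=\PP^N_A$ and $\cT_q=(\O_P^\times)^{\otimes q}$, with $\cT_0=\Z$. For every closed subscheme $Z\subset P$, taking symbols gives a surjection $\cT_q|_Z\to\cK_q(\O_Z)$. We lift classes all the way to $\cT_q$, so that no K-theory on $X$ is needed.

\begin{proposition}\label{prop:lift}
Let $Y\subset X\subset P$ be closed subschemes such that the underlying set of $Y$ is the special fiber of $X$. If $\dim Y\leq d\leq q$, then
$$\rho:H^d(X,\cT_q|_X)\to H^d(Y,\cK_q(\O_Y))$$
is surjective.
\end{proposition}
\begin{proof}
We use induction on $d$. Let $d=0$. Then $X$ is proper over $A$ with finite special fiber, hence finite over $A$. Since $A$ is henselian, $X=\coprod_{y\in Y}\Spec\O_{X,y}$. The global sections of a sheaf on a local scheme are its stalk at the closed point. So $\rho$ is the sum of the surjections $(\O_{P,y}^\times)^{\otimes q}\to K_q(\O_y)$.

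Now let $d\geq1$. We may assume that $\dim Y=d$, since otherwise the target is zero. We use the notation of Section \ref{sec:moving} and identify the target of $\rho$ with $H^d(Y,\Kbar)$ by \eqref{eq:bar}.

Let $G$ be an admissible form, $D=V(G)\subset P$ and $X_G=X\cap D$. Since $G$ is non-zero modulo the maximal ideal of $A$, the subscheme $D$ is an effective Cartier divisor. Among the invertible functions on $P\setminus D$, the units of $\O_P$ and the local equations of $G$ generate a sheaf of groups $\cE$ on $P$. There is an exact sequence
$$0\to\O_P^\times\to\cE\to\Z_D\to0$$
in which the local equations map to $1$. It splits on stalks, so it stays exact after tensoring with $\cT_{q-1}$. As $D$ avoids $Y_{(d)}$, sections of $\cE$ restrict to sections of $\cR^\times$. Taking symbols therefore gives a commutative diagram of sheaves on $X$ with exact rows
\begin{equation}\label{eq:diagram}
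\begin{gathered}
\xymatrix{
0\ar[r]&\cT_q|_X\ar[r]\ar[d]&(\cE\otimes\cT_{q-1})|_X\ar[r]\ar[d]&\cT_{q-1}|_{X_G}\ar[r]\ar[d]&0\\
0\ar[r]&\Kbar\ar[r]&\cL\ar[r]&\cL/\Kbar\ar[r]&0.
}
\end{gathered}
\end{equation}
The right vertical map is zero at points outside $Y_G$. At $y\in Y_G$ it sends $u_2\otimes\dots\otimes u_q$ to the class of $\{g,u_2,\dots,u_q\}$, where $g$ is a local equation of $G$. It thus factors through $K_{q-1}(\O_y)$. By Lemma \ref{lem:symbol} with $r=1$, it kills the symbols with an entry in $1+g\O_y$. By Lemma \ref{lem:kernel}, it then factors through $K_{q-1}(\O_y/g)$. So the right vertical map is a composition
$$\cT_{q-1}|_{X_G}\twoheadrightarrow\cK_{q-1}(\O_{Y_G})\xrightarrow{\ \gamma_G\ }\cL/\Kbar,$$
and the connecting maps of \eqref{eq:diagram} give a commutative square
$$\xymatrix@C=3.5em{
H^{d-1}(X_G,\cT_{q-1}|_{X_G})\ar[r]\ar[d]&H^d(X,\cT_q|_X)\ar[d]^{\rho}\\
H^{d-1}(Y_G,\cK_{q-1}(\O_{Y_G}))\ar[r]^-{\delta\circ\gamma_G}&H^d(Y,\Kbar).
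}$$
The left vertical map is surjective by the induction hypothesis, because $\dim Y_G\leq d-1\leq q-1$. Hence the image of $\rho$ contains the image of the Gysin map $\delta\circ\gamma_G$.

It remains to see that these images, for all admissible $G$, generate $H^d(Y,\Kbar)$. Let $y\in Y_{(d-1)}$. By Lemma \ref{lem:forms}, the group $L_y$ is generated by symbols $\{g,u_2,\dots,u_q\}$ with $g$ a local equation of an admissible form $G$ and $u_i\in\O_y^\times$. Such a symbol lies in $\Kbar_y$ if $y\notin Y_G$, and its class lies in the image of $\gamma_G$ if $y\in Y_G$. Since $\cL_y\subset L_y$, the map
$$\sum_G\gamma_G:\ \bigoplus_G\cK_{q-1}(\O_{Y_G})\to\cL/\Kbar$$
is surjective at $y$. Both sheaves have dimension $\leq d-1$, so this map is surjective on $H^{d-1}$ by Lemma \ref{lem:top}(2). Finally, $\delta$ is surjective by Proposition \ref{prop:moving}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lueders}]
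Embed $X$ in some $P=\PP^N_A$. Taking symbols gives a commutative square
$$\xymatrix{
H^d(X,\cT_q|_X)\ar[r]^-{\rho}\ar[d]&H^d(Y,\cK_q(\O_Y))\ar[d]\\
H^d(X,\cK^M_{q,X})\ar[r]^-{res}&H^d(Y,\cK^M_{q,Y}).
}$$
The upper map is surjective by Proposition \ref{prop:lift}. The right map is surjective by \eqref{eq:improved} and Lemma \ref{lem:top}(2). Hence $res$ is surjective, which proves Theorem \ref{thm:main}.

The first assertion of Theorem \ref{thm:lueders} is the case $Y=X_n$ and $q=d+j$. The second follows because a levelwise surjective map of pro-abelian groups is an epimorphism \cite[App., Prop.~4.1]{AM69}.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{thm:main}, the map
$$res:H^d(X,\cK^M_{q,X}/m)\to H^d(Y,\cK^M_{q,Y}/m)$$
is surjective for every integer $m$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:top}(2), the group $H^d(X,\cK^M_{q,X})$ already surjects onto the target.
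\end{proof}

\begin{remark}
The Gersten conjecture is needed only if one wants to rewrite the source of $res$ as a (higher) Chow group, as in \cite[Cor.~5.5]{Lu19}. Our argument says nothing about the injectivity part of the conjecture of Kerz, Esnault and Wittenberg.
\end{remark}

\begin{remark}
The hypothesis $q\geq d$ cannot be dropped. Let $S$ be a smooth projective surface over a field $k$ with $H^2(S,\O_S)\neq0$, and let $X=S\times_kk[[\pi]]$. Then $H^2(X,\O_X^\times)=0$ because $X$ is regular. On the other hand $\O_{X_2}^\times\cong\O_S^\times\times\O_S$, so $H^2(X_1,\O_{X_2}^\times)\neq0$.
\end{remark}

\end{document}
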